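# Semilattice Terms in Self–Rectangulating Varieties

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of the theorem of Kearnes and Szendrei that, for locally finite varieties without abelian types, self–rectangulation is equivalent to the existence of a compatible semilattice term operation. The term is built by repeating one substitution along a path in the free algebra on two generators. Only basic facts about minimal sets are assumed.

## 1 Introduction

Rectangulation modulo a gene is a term condition that arose in R. McKenzie's work on residually small varieties. K. Kearnes and Á. Szendrei [3] studied the locally finite varieties in which the total relation of each finite member satisfies this condition at every nonabelian prime quotient, and called them self–rectangulating. Their main theorem says that, when types **1** and **2** are omitted, these are exactly the varieties with a semilattice term that commutes with every operation. It does for type **5** what Herrmann's Theorem on abelian algebras does for type **2**.

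The difficulty is to produce the term. In [3] a finite subdirectly irreducible algebra is first embedded in a quotient of a large power, which carries a compatible semilattice operation. A Mal'cev condition for omitting types then reduces the problem to idempotent varieties. There a representation in a matrix power of a semilattice gives a second extension, now with a top element. Finally, an iteration of binary terms shows that the semilattice operation of this extension is a term operation. Later, Kearnes and Kiss [2, Chapter 5] developed rectangulation with respect to a compatible order for arbitrary algebras. Their representation theorem also places a semilattice operation on an extension, and does not make it a term operation of the given algebra. We know of no earlier proof of the main theorem of [3] other than the original one.

In this paper we prove the theorem without extending any algebra and without any Mal'cev condition for omitting types. We define on every algebra a quasiorder that is preserved by homomorphisms. Self–rectangulation makes it a partial order, and the absence of abelian types connects the two generators of a free algebra by a path of idempotent terms. Moving along this path we construct a common lower bound of the generators, which is the required term.

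Our quasiorder is modelled on the natural quasiorders of [3], and its property in Lemma 2.3(2) is the form of rectangulation used in [2]. Lemma 2.5 is akin to the connected orders on prime quotients in [1, Chapter 5]. The easy half of the theorem and two short computations come from [3]; they are marked below and written out in full. The new steps are the use of one quasiorder that all homomorphisms preserve, and the substitution in Lemma 3.2. No result of [2] or [3] is assumed.

## 2 Rectangular Sets

The theorem rests on two standard facts of tame congruence theory. Let $\langle\alpha,\beta\rangle$ be a nonabelian prime congruence quotient of a finite algebra $\mathbf A$, and let $U$ be an $\langle\alpha,\beta\rangle$–minimal set.

(T1) $U=e(A)$ for some unary polynomial $e=e^2$. For each $(a,b)\in\beta-\alpha$ there is a unary polynomial $f$ with $(ef(a),ef(b))\in\beta-\alpha$. ([1, Theorems 2.8 and 2.11].)

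(T2) There are a binary polynomial $\sqcap$ (a pseudo–meet operation) and an element $1\in U$ (its unit) such that $u\sqcap 1=u=1\sqcap u$ for all $u\in U$, and every pair in $\beta|_U-\alpha|_U$ has exactly one entry equal to $1$. ([1, Lemma 4.15].)

Of the data that make up an $\langle\alpha,\beta\rangle$–gene in [3], we need only $e$, $\sqcap$ and $1$.

**Definition 2.1** A subset $X$ of an algebra $\mathbf A$ is **rectangular** if
$$p(\underline{\mathbf a},\mathbf c)\in X\ \text{ and }\ p(\mathbf b,\underline{\mathbf d})\in X\quad\Longrightarrow\quad p(\mathbf a,\mathbf d)\in X$$
for every polynomial $p(\mathbf x,\mathbf y)$ and all tuples $\mathbf a,\mathbf b,\mathbf c,\mathbf d$ of the appropriate lengths. A finite algebra is **self–rectangulating** if the set $e^{-1}(1)$ is rectangular for each of its nonabelian prime quotients. A locally finite variety is **self–rectangulating** if all its finite members are.

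As in [3], underlining marks the arguments that are kept. Exchanging the two premises also gives $p(\mathbf b,\mathbf c)\in X$, so this is the notion of self–rectangulation in [3, Definitions 2.2 and 2.3]. The choice of $e$, $\sqcap$ and $1$ will not matter: when we assume the condition we use one choice for each quotient, and when we prove it the argument applies to every choice.

**Definition 2.2** For elements $a,b$ of any algebra $\mathbf A$, write $a\le b$ if every rectangular subset of $\mathbf A$ that contains $a$ also contains $b$. A **path** is a finite sequence of elements in which consecutive members are comparable under $\le$.

The relation $\le$ is reflexive and transitive.

**LEMMA 2.3** *The following hold in arbitrary algebras.*

(1) *Homomorphisms and polynomial operations preserve $\le$.*

(2) *If $p$ is a polynomial, $w\le p(\underline{\mathbf a},\mathbf c)$ and $w\le p(\mathbf b,\underline{\mathbf d})$, then $w\le p(\mathbf a,\mathbf d)$.*

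*Proof.* A map preserves $\le$ if preimages of rectangular sets under it are rectangular. A unary polynomial $f$ has this property because $fp$ is a polynomial whenever $p$ is. A homomorphism $h$ has it because $h(p(\mathbf x,\mathbf y))=p'(h(\mathbf x),h(\mathbf y))$, where $p'$ is obtained by applying $h$ to the constants of $p$. For a polynomial in several variables, change one argument at a time. This proves (1).

In (2), a rectangular set containing $w$ contains $p(\mathbf a,\mathbf c)$ and $p(\mathbf b,\mathbf d)$, hence also $p(\mathbf a,\mathbf d)$. $\square$

**LEMMA 2.4** *If a finite self–rectangulating algebra omits types **1** and **2**, then $\le$ is a partial order on it.*

*Proof.* Given $a\ne b$, let $\beta=\mathrm{Cg}(a,b)$ and let $\alpha$ be a lower cover of $\beta$. Then $(a,b)\in\beta-\alpha$. By (T1) and (T2) there is a unary polynomial $f$ such that exactly one of $f(a)$, $f(b)$ lies in the rectangular set $e^{-1}(1)$. Since $f$ preserves $\le$, we cannot have $a\le b\le a$. $\square$

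**LEMMA 2.5** *If a finite algebra omits types **1** and **2**, then any two elements of a congruence class are joined by a path within that class.*

*Proof.* Let $\beta$ be a congruence, and let $\theta\subseteq\beta$ be the equivalence relation generated by $\beta\cap{\le}$. We must show that $\theta=\beta$. Unary polynomials preserve $\beta\cap{\le}$, so $\theta$ is a congruence. If $\theta\neq\beta$, choose a lower cover $\alpha$ of $\beta$ containing $\theta$. By (T1) and (T2) there is an element $u$ of an $\langle\alpha,\beta\rangle$–minimal set with $(u,1)\in\beta-\alpha$. As in [3, Lemma 3.3], we rectangulate the equalities
$$u=\underline 1\sqcap u=u\sqcap\underline 1.$$
Lemma 2.3(2) gives $u\le 1\sqcap 1=1$. Hence $(u,1)\in\theta\subseteq\alpha$, a contradiction. $\square$

## 3 Constructing the Semilattice Term

A semilattice operation $\wedge$ on an algebra is **compatible** if $f(\mathbf a\wedge\mathbf b)=f(\mathbf a)\wedge f(\mathbf b)$ for every basic operation $f$, where $\wedge$ acts on tuples coordinatewise. Since $\wedge$ is idempotent, the same equation then holds for every polynomial $f$. A variety has a **compatible semilattice term operation** if one term defines such an operation in all its members. In this section we prove the main theorem of [3] (Theorem 3.1 there), in the form stated in the abstract of that paper.

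**THEOREM 3.1** *For a locally finite variety $\mathcal V$ omitting types **1** and **2**, the following are equivalent.*

(i) *$\mathcal V$ is self–rectangulating.*

(ii) *$\mathcal V$ has a compatible semilattice term operation.*

*When these conditions hold, no type other than **5** occurs in $\mathcal V$.*

We first dispose of the easy parts, following [3]. Assume (ii). Take $e,\sqcap,1$ for a prime quotient of a finite member of $\mathcal V$, suppose that $ep(\mathbf a,\mathbf c)=1=ep(\mathbf b,\mathbf d)$, and put $u=ep(\mathbf a,\mathbf d)\in U$. Then
$$u\wedge ep(\mathbf b,\mathbf c)=ep(\mathbf a\wedge\mathbf b,\mathbf c\wedge\mathbf d)=ep(\mathbf a,\mathbf c)\wedge ep(\mathbf b,\mathbf d)=1,$$
so $u\wedge 1=1$. Therefore
$$u=(u\sqcap 1)\wedge(1\sqcap u)=(u\wedge 1)\sqcap(1\wedge u)=1\sqcap 1=1,$$
which proves (i).

For the last assertion, recall that a minimal set of type **3** or **4** has a two–element trace $\{0,1\}$, and that some polynomial $\sqcup$ satisfies $\underline 0\sqcup 1=1=1\sqcup\underline 0$ and $0\sqcup 0=0$ [1, Lemma 4.17]. So for these types $e^{-1}(1)$ is not rectangular.

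It remains to prove (i)$\Rightarrow$(ii). Let $\mathbf F$ be the free algebra of $\mathcal V$ on $x,y$. We regard its elements as binary terms modulo the identities of $\mathcal V$, so that $t=t(x,y)$ for $t\in F$. Let
$$I=\{t\in F: t(x,x)=x\}$$
be the set of idempotent binary terms. It contains $x$ and $y$ and is closed under composition. It is also a congruence class, namely the class of $x$ under the kernel of the endomorphism sending both generators to $x$.

**LEMMA 3.2** *Let $\mathcal V$ be any variety for which $x$ and $y$ are joined by a path within $I$. Then there is an $m\in I$ such that $m(a,b)\le a$ and $m(a,b)\le b$ for all elements $a,b$ of any member of $\mathcal V$.*

*Proof.* For $\mathbf A\in\mathcal V$ and $a,b\in A$, the homomorphism $\mathbf F\to\mathbf A$ with $x\mapsto a$ and $y\mapsto b$ preserves $\le$. Thus
$$s\le t\ \text{ in }\mathbf F\quad\Longrightarrow\quad s(a,b)\le t(a,b)\ \text{ in }\mathbf A. \tag{$*$}$$
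It therefore suffices to find a common lower bound of $x$ and $y$ in $I$. We show, by induction along the path, that each of its members has a common lower bound with $x$ in $I$. For the first member, $x$ itself, this is trivial.

Let $u,v$ be consecutive members, and let $m\in I$ satisfy $m\le x$ and $m\le u$. If $u\le v$, then $m$ serves for $v$ as well. If $v\le u$, we claim that $m(v,x)\in I$ serves. Apply $(*)$ with $\mathbf A=\mathbf F$, twice to $m\le x$ and once to $m\le u$:
$$m(v,x)\le v,\qquad m(u,x)\le u=u(\underline x,y),\qquad m(u,x)\le u(u,\underline x).$$
By Lemma 2.3(2), the last two inequalities give $m(u,x)\le u(x,x)=x$. Since $v\le u$, Lemma 2.3(1) now gives $m(v,x)\le m(u,x)\le x$. So $m(v,x)$ lies below both $v$ and $x$. $\square$

**LEMMA 3.3** *Suppose that $\le$ is a partial order on $\mathbf A$, and that $\wedge$ is an idempotent term operation with $a\wedge b\le a$ and $a\wedge b\le b$ for all $a,b\in A$. Then $\wedge$ is a compatible semilattice operation.*

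*Proof.* If $c\le a$ and $c\le b$, then $c=c\wedge c\le a\wedge b$. Hence $a\wedge b$ is the greatest lower bound of $a$ and $b$, and $\wedge$ is a semilattice operation.

Compatibility follows by the computation that [3, Lemma 3.3] makes on a minimal set. Let $f$ be a basic operation and put $w=f(\mathbf a)\wedge f(\mathbf b)$. Since $f$ preserves $\le$, we have $f(\mathbf a\wedge\mathbf b)\le w$. On the other hand,
$$w\le f(\underline{\mathbf a}\wedge\mathbf a)\qquad\text{and}\qquad w\le f(\mathbf b\wedge\underline{\mathbf b}),$$
so $w\le f(\mathbf a\wedge\mathbf b)$ by Lemma 2.3(2). $\square$

We can now finish the proof of Theorem 3.1. Assume (i). The algebra $\mathbf F$ is finite and omits types **1** and **2**, so by Lemma 2.5 there is a path from $x$ to $y$ within $I$. Let $m$ be the term given by Lemma 3.2. By Lemmas 2.4 and 3.3, $m$ defines a compatible semilattice operation in every finite member of $\mathcal V$. This property is expressed by identities and $\mathcal V$ is locally finite, so it holds in every member. $\square$

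The same argument yields the main implication of [3, Corollary 3.7], where self–rectangulation is assumed only for a generating algebra.

**COROLLARY 3.4** *Let $\mathbf A$ be a finite self–rectangulating algebra omitting types **1** and **2**. If the free algebra on two generators in $\mathcal V(\mathbf A)$ omits type **1**, then $\mathbf A$ has a compatible semilattice term operation.*

*Proof.* The proof of Lemma 2.5 needs only a comparable pair in $\beta-\alpha$ for each prime quotient $\langle\alpha,\beta\rangle$. Such a pair exists in type **2** as well. Indeed, the body of a minimal set contains a pair $(u,v)\in\beta-\alpha$, and by [1, Lemma 4.20] some polynomial $d$ is a Mal'cev operation on the body. From $u=d(\underline v,v,u)=d(u,\underline{v,v})$ we get $u\le d(v,v,v)=v$ by Lemma 2.3(2).

Thus the conclusion of Lemma 2.5 holds in the free algebra on two generators, and Lemma 3.2 applies to $\mathcal V(\mathbf A)$. By Lemmas 2.4 and 3.3, the resulting term defines a compatible semilattice operation of $\mathbf A$. $\square$
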